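# Higher Jacobi identities in field theories: the cohomology of local functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Written in terms of densities, the Jacobi identity for a bracket of local functionals acquires a divergence term. In $n$ space dimensions this term belongs to a tower of multilinear forms tied together by higher Jacobi identities. We prove that the periods of these forms freely generate the entire cohomology of the Lie algebra of polynomial local functionals modulo constants. This holds for every nonzero Hamiltonian operator if the cochains have finite order at a background where the operator does not vanish. It holds for arbitrary cochains if the theory contains a free field, as both of Dickey's examples do. On $\mathbb R^n$ the last form, of degree $n+2$, is the only generator.

Dickey [1] considered two brackets on the line. He wrote the left-hand side of the Jacobi identity as the derivative of a trilinear form $\Psi$, and showed that $\Psi$ satisfies an identity with four arguments. That identity says that the value of $\Psi$ at a point is a 3-cocycle. We ask whether this cocycle is trivial, whether other cocycles exist, and what happens for other brackets and in higher dimensions. Proposition 3.1 answers these questions by computing the cohomology ring in all degrees.

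The existence of the higher forms is known. Barnich, Fulp, Lada and Stasheff [2] assembled them into an sh Lie algebra, and Markl and Shnider [3] constructed them as differential operators. Markl observed that, once constants are factored out of the complex of forms, the brackets beyond the third can be made zero [4, Theorem 1.2]. Schiavina and Schnitzer [5] gave explicit structures on a resolution, all quasi-isomorphic to the Lie algebra of functionals. Sati and Schreiber [6] stressed that an interesting extension requires keeping the de Rham cohomology, and its cocycle for finite-dimensional multisymplectic manifolds is described in [7]. Soloviev [8] and Bering [9] studied the different problem of making the Jacobi identity exact, with brackets that do not vanish on divergences. To our knowledge, none of these works computes the cohomology of the Lie algebra of functionals or proves that the classes are nonzero for a general bracket.

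The closest computations we know concern vector fields: that of Gelfand and Fuks on the circle [10], and the stable results of Guillemin and Shnider [11]. Cartan's formula and the Weil algebra are standard tools of that theory [12]. Section 1 recovers the known construction in the form we need; for $n=1$ it is a version of the connecting homomorphism of [13]. The new results are in Sections 2 and 3.

Our densities are polynomial in the fields and may depend explicitly on $x$. This dependence, absent in [1] but allowed in [2, 3], is essential to the proof.

## 1. Towers of identities.

We use the following structures.

1) The space is $\Sigma=\mathbb R^s\times\mathbb T^{n-s}$, $n\ge1$. Let $R$ be the ring of complex functions that are polynomial in the first $s$ coordinates and trigonometric polynomial in the others. Let $\mathcal O^\bullet$ be its de Rham complex. The letter $z$ runs over the coordinate subtori through the origin, including the origin itself, and $|z|=\dim z$. The integrals $\alpha\mapsto z(\alpha)=\int_z\alpha$ form a basis of the dual of the cohomology of $\mathcal O^\bullet$.

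2) Let $P$ be the algebra of differential polynomials in $u^1,\dots,u^m$ with constant coefficients, and let $\mathcal A=R\otimes P$. Both are graded by degree in $u$. The horizontal complex is $\Omega^\bullet=\mathcal A\otimes\Lambda^\bullet(dx)$, with $d=\sum dx_i\,\partial_i$, where the $\partial_i$ are total derivatives. We identify $\Omega^n$ with $\mathcal A$.

Setting $u=0$ gives a map $e:\Omega^\bullet\to\mathcal O^\bullet$. We identify the complex $\Omega_+^\bullet=\Omega^\bullet/\mathcal O^\bullet$ with $\ker e$. The functionals modulo constants form the space
$$\mathcal B=\Omega^n/(d\Omega^{n-1}+\mathcal O^n),$$
and the projection onto $\mathcal B$ is written $\int$.

3) The part of $P$ of degree $k\geq 1$ consists of the symmetric tensor-valued polynomials in $k$ momenta, and $\partial_i$ acts as multiplication by a component of their sum. Separating the sum from the differences shows that this part is free over $\mathbb C[\partial_1,\dots,\partial_n]$. Choose a homogeneous basis $\{v\}$ over this ring for all $k\ge1$.

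Then $\Omega_+^\bullet$ is a direct sum of complexes $R\otimes\mathbb C[\partial]v\otimes\Lambda^\bullet(dx)$. Filtered by degree in $\partial$, these are Koszul complexes. Hence $\Omega_+^\bullet$ is a resolution of $\mathcal B$, and every functional is uniquely $\sum\int\varphi_vv$ with $\varphi_v\in R$. We put $\sigma(\sum\int\varphi_vv)=\sum\varphi_vv$.

4) Let $H$ be a skew-adjoint matrix differential operator with coefficients in $\mathcal A$. For $F,G\in\mathcal B$ put $X=\delta F/\delta u$ and $Y=\delta G/\delta u$. Let $\xi_F$ be the evolutionary derivation with $\xi_Fu=HX$, and set
$$\omega(F,G)=\tfrac12(Y\cdot HX-X\cdot HY),\qquad \{F,G\}=\int\omega(F,G)=\int\xi_F\sigma G .$$
We assume that $H$ is Hamiltonian, that is, $\xi_{\{F,G\}}=[\xi_F,\xi_G]$. Then $\mathcal B$ is a Lie algebra. It acts on the complex $\Omega^\bullet$, trivially on $\mathcal O^\bullet$, and $\int$ is equivariant.

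5) A $k$-linear map $T:\mathcal B^k\to\Omega^j$, $k\geq1$, is *local* if it has two properties:

- for fixed $f_i\in P$, the expression $T(\int\varphi_1f_1,\dots,\int\varphi_kf_k)$ is a polydifferential operator in $\varphi_1,\dots,\varphi_k\in R$;
- $T$ lowers the total degree in $u$ by a bounded amount.

The maps $\sigma$ and $\omega$ are local, as are the forms of [1]. We write $T\equiv T'$ when $T-T'$ is $d$ of a local map.

**Lemma 1.1.** *(i) If a local map $T$ has values in $\Omega^j$, $j<n$, and $dT=0$, then $T\equiv0$. For $j=0$ this means $T=0$.*

*(ii) If a local map $T$ has values in $\Omega^n$, then $T-eT\equiv\sigma\int T$.*

*Proof.* (i) On each tuple of basis elements $v$, the map $T$ is given by an element of $\Omega^j\otimes\mathbb C[\lambda^1,\dots,\lambda^k]$, where the vector $\lambda^r$ records derivatives of $\varphi_r$. The part of $d$ that raises the degree in $\lambda$ is multiplication by $\sum_i(\lambda_i^1+\dots+\lambda_i^k)dx_i$. This Koszul differential is exact for $j<n$, so descending induction on the degree in $\lambda$ gives a primitive. Treating each degree in $u$ separately makes the primitive local.

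(ii) Expand $T-eT$ in the elements $\partial^Iv$ and move the derivatives off $v$ by parts. $\Box$

By averaging, the primitive can be given the skew symmetry of $T$. By applying $1-e$, it can be taken in $\Omega_+$ when $T$ takes values there.

6) For a $k$-linear map $T$ that is skew in its first $k-1$ arguments, define
$$(\delta T)(F_1,\dots,F_k;G)=\sum_{i<j}(-1)^{i+j}T(\{F_i,F_j\},\dots\hat F_i\dots\hat F_j\dots;G)+\sum_i(-1)^iT(\dots\hat F_i\dots;\{F_i,G\}),$$
$$DT=\delta T+\sum_i(-1)^{i+1}\xi_{F_i}T(\dots\hat F_i\dots;G).$$
These are the Chevalley–Eilenberg differentials with coefficients in ${\rm Hom}(\mathcal B,\Omega)$, for the trivial action on $\Omega$ and for the action by $\xi$. Both square to zero, commute with $d$ and preserve locality, and $\delta$ commutes with $e$. On totally skew maps, $\delta$ is the usual differential with trivial coefficients.

7) A *tower* is a sequence of skew maps $\Psi_k:\Lambda^k\mathcal B\to\Omega^{n+2-k}$, $2\le k\le n+2$, such that $\int\Psi_2(F,G)=\{F,G\}$ and
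$$d\Psi_{k+1}+\delta\Psi_k=0\quad(2\le k\le n+1),\qquad \delta\Psi_{n+2}=0.\tag{1.1}$$
It is *local* if all $\Psi_k$ are local and $\Psi_2\equiv\omega$. Two towers are *equivalent* if their difference has the form
$$d\beta_k-\delta\beta_{k-1},\qquad \beta_1=\beta_{n+2}=0,\tag{1.2}$$
for skew maps $\beta_k$, not necessarily local. The map $\beta_2$ changes the divergence term of the bracket.

For $n=1$, equations (1.1) read $\partial\Psi_3(F,G,K)=\Psi_2(\{F,G\},K)+({\rm cyclic})$ and $\delta\Psi_3=0$. These are the two identities of [1]. In general, (1.1) are the relations of an sh Lie algebra whose higher brackets vanish on divergences and on forms of lower degree [2, §2.1].

**Lemma 1.2.** *Let $T_k:\mathcal B^k\to\Omega^{n+2-k}$, $2\le k\le n+2$, be local and skew in the first $k-1$ arguments. If $dT_{k+1}+\delta T_k=0$ for $k\le n+1$ and $T_2\equiv0$, then $T_k$ has the form (1.2) with local $\beta_k$ of the same symmetry as $T_k$.*

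*Proof.* We have $T_2=d\beta_2$. Given $\beta_2,\dots,\beta_{k-1}$,
$$d(T_k+\delta\beta_{k-1})=-\delta(T_{k-1}-d\beta_{k-1})=\delta^2\beta_{k-2}=0 .$$
Lemma 1.1(i) supplies $\beta_k$, which is zero for $k=n+2$. $\Box$

**Proposition 1.1.** *Local towers exist, and any two are equivalent by local $\beta_k$.*

*Proof.* Integration by parts gives $\omega(F,G)\equiv\xi_F\sigma G$. Lemma 1.1(ii) gives $\xi_FT\equiv\xi_F\sigma\int T$ for local $T$ with values in $\Omega^n$. Therefore
$$\omega(\{F,G\},K)\equiv\xi_F\xi_G\sigma K-\xi_G\xi_F\sigma K\equiv\omega(F,\{G,K\})-\omega(G,\{F,K\}).$$
Thus $\delta\omega\equiv0$, which defines $\Psi_3$ for $\Psi_2=\omega$. For $k\ge3$ we have $d\delta\Psi_k=-\delta^2\Psi_{k-1}=0$. Lemma 1.1(i) then gives $\Psi_{k+1}$ and, at the last step, $\delta\Psi_{n+2}=0$. The second assertion follows from Lemma 1.2. $\Box$

8) For a $\mathcal B$-module $M$ graded by degree in $u$, a *$q$-cochain* is a linear functional on $\Lambda^q\mathcal B\otimes M$. It has *finite order* if it vanishes in all sufficiently large total degrees in $u$. Put $H_0=H|_{u=0}$. We work in either of two settings.

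- **(A)** All cochains are admitted, and $H$ has a *free field*. This means that for some constant vector $\mathbf c$, the operator $\varphi\mapsto H(\varphi\mathbf c)$ is nonzero and does not involve $u$.
- **(B)** Only cochains of finite order are admitted, and $H_0\ne0$.

Setting (A) includes every nonzero field-independent operator, in particular the canonical brackets. Any nonzero $H$ falls under (B) after a shift $u\mapsto u+u_0$, $u_0\in R^m$, to a background at which it does not vanish.

Write $C^*[M]$ for the Chevalley–Eilenberg complex of admitted cochains and $\mathcal H^*[M]$ for its cohomology. In both settings $C^q[\,\cdot\,]$ is exact on degree-preserving exact sequences, and there are cup products $C^*[M]\otimes C^*[M']\to C^*[M\otimes M']$. The ring $\mathcal H^*=\mathcal H^*[\mathbb C]$ is the cohomology of $\mathcal B$ with trivial coefficients.

9) The *periods* of a local tower are
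$$\kappa_z=z(e\Psi_{n+2-|z|}).$$
By (1.1) and locality they are cocycles of finite order, of degrees $n+2-|z|$. By Proposition 1.1 their classes depend only on $H$.

## 2. Vanishing.

**Lemma 2.1.** *Suppose $H$ has a free field. For every $N$ there are commuting $F_1,\dots,F_N\in\mathcal B$ and elements $a_1,\dots,a_N\in\mathcal A$ such that each $\xi_{F_i}$ lowers the degree in $u$ by one and $\xi_{F_i}a_j=\delta_{ij}$.*

*Proof.* For $F=\int\varphi\,\mathbf c\cdot u$ we have $\xi_Fu=H(\varphi\mathbf c)\in R^m$. So $\xi_F$ lowers the degree by one. The bracket of two such functionals is constant, hence zero in $\mathcal B$.

Choose $\alpha$ so that the operator $\varphi\mapsto H(\varphi\mathbf c)^\alpha$ is nonzero. The ring of differential operators with coefficients in $R$ is simple, and its operators of finite rank on $R$ form a proper two-sided ideal. Hence our operator has infinite rank. Choose $\varphi_1,\dots,\varphi_N$ with linearly independent images $w_1,\dots,w_N$.

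Over this ring $R$ is a simple module with only scalar endomorphisms. By Jacobson's density theorem there are differential operators $Q_j$ with $Q_jw_i=\delta_{ij}$. Take $F_i=\int\varphi_i\mathbf c\cdot u$ and $a_j=Q_ju^\alpha$. $\Box$

**Proposition 2.1.** *In either setting, $\mathcal H^*[\mathcal A\otimes M]=0$ for $M=\mathcal B^{\otimes p}$, $p\ge0$.*

*Proof.* Consider the chains $C_q=\Lambda^q\mathcal B\otimes\mathcal A\otimes M$, with boundary $b$.

*Setting (A).* It suffices to show that $C$ is acyclic. Take $F_i,a_i$ from Lemma 2.1. Let $L_i$ be the action of $F_i$ on $C$, let $\varepsilon_i$ be exterior multiplication by $F_i$, and let $a_i$ multiply the factor $\mathcal A$. Then
$$L_i=\pm(b\varepsilon_i+\varepsilon_ib),\qquad [L_i,L_j]=[L_i,\varepsilon_j]=0,\qquad [L_i,a_j]=\delta_{ij}.$$
Each $L_i$ is locally nilpotent, since it lowers the total degree in $u$.

Define subcomplexes $C^{(0)}=C$ and $C^{(i)}=\ker(L_i|C^{(i-1)})$. The operators $L_i,\varepsilon_i,a_i$ preserve $C^{(i-1)}$. So $L_i$ is homotopic to zero on $C^{(i-1)}$. It is also surjective there, with right inverse
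$$\sum_{r\ge0}\frac{(-1)^r}{(r+1)!}\,a_i^{r+1}L_i^r .$$
The long exact sequence of
$$0\to C^{(i)}\to C^{(i-1)}\xrightarrow{L_i}C^{(i-1)}\to0$$
therefore embeds the $q$-th homology of $C^{(i-1)}$ in the $(q-1)$-st homology of $C^{(i)}$. So the $q$-th homology of $C$ embeds in the homology of $C^{(N)}$ in degree $q-N$. For $N>q$ the latter is zero.

*Setting (B).* Define the *weight* of a homogeneous $q$-chain as its total degree in $u$ minus $2q$. Weights of $q$-chains are at least $-q$. Splitting $H$ by degree in $u$ gives $b=b_0+b_1+\cdots$, where $b_r$ raises the weight by $r$. Here $b_0$ is the boundary for the Hamiltonian operator $H_0$. This operator has a free field, so $b_0$ is acyclic in each weight, by the first part.

A cocycle $\gamma$ of finite order has a component $\gamma_w$ of highest weight, and $\gamma_w\circ b_0=0$. Hence $\gamma_w=\beta\circ b_0$ with $\beta$ of weight $w$. The cocycle $\gamma-\beta\circ b$ has only weights below $w$. After finitely many such steps nothing remains. $\Box$

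## 3. Cohomology.

For $\gamma\in C^k[\mathbb C]$ define $\theta\gamma\in C^{k-1}[\mathcal B]$ by
$$(\theta\gamma)(F_1,\dots,F_{k-1};G)=\gamma(G,F_1,\dots,F_{k-1}).$$
The map $\theta$ anticommutes with $\delta$. Thus $y_z=\theta\kappa_z$ is a cocycle in $C^{n+1-|z|}[\mathcal B]$.

**Lemma 3.1.** *In either setting, for $M=\mathcal B^{\otimes p}$, the map*
$$\bigoplus_z\mathcal H^{q-n-1+|z|}[M]\to\mathcal H^q[\mathcal B\otimes M],\qquad(\gamma_z)\mapsto\sum_zy_z\cup\gamma_z,$$
*is an isomorphism.*

*Proof.* For a bounded complex of modules, let $C^*[\,\cdot\,]$ denote the total complex. There is an exact sequence
$$0\to C^*[\Omega^\bullet_+\otimes M]\to C^*[\Omega^\bullet\otimes M]\to C^*[\mathcal O^\bullet\otimes M]\to0 .$$
Each $\Omega^j$ is a finite sum of copies of $\mathcal A$, so the middle term is acyclic by Proposition 2.1. Hence the connecting homomorphism is an isomorphism.

Since $\mathcal B$ acts trivially on $\mathcal O^\bullet$, the cohomology of the right term is $\bigoplus_z z\cup\mathcal H^*[M]$. A cocycle $z\cup\gamma$ lifts to $(z\circ e)\cup\gamma$. Its connecting image is therefore $\pm\eta_z\cup\gamma$, where
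$$\eta_z(F;\alpha)=z(e\,\xi_F\alpha),\qquad\alpha\in\Omega_+^{|z|}.$$
As $\Omega_+^\bullet$ resolves $\mathcal B$, the pull-back $\int^*$ identifies the cohomology of the left term with $\mathcal H^*[\mathcal B\otimes M]$, up to a shift and compatibly with cup products. It remains to show that $\eta_z=\pm\int^*y_z$ in cohomology.

Starting from $\sigma_0=\sigma$, we construct local maps $\sigma_q(F_1,\dots,F_q;G)\in\Omega_+^{n-q}$, skew in the $F_i$, such that
$$D\sigma_q=\Gamma_{q+2}+d\sigma_{q+1},\qquad \Gamma_{q+2}:=eD\sigma_q,\qquad\sigma_{n+1}=0.\tag{3.1}$$
For $q=0$, the map $D\sigma(F;G)=\xi_F\sigma G-\sigma\{F,G\}$ has zero integral, and Lemma 1.1(ii) gives $\sigma_1$. For $q\ge1$,
$$dD\sigma_q=D(D\sigma_{q-1}-\Gamma_{q+1})=-\delta\Gamma_{q+1}.$$
The right side takes values in $\mathcal O^\bullet$. So $(1-e)D\sigma_q$ is closed, and Lemma 1.1(i) gives $\sigma_{q+1}$. The same equation shows that $d\Gamma_{q+2}+\delta\Gamma_{q+1}=0$.

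Moreover $\Gamma_2=e\,\xi_F\sigma G\equiv e\Psi_2$, so Lemma 1.2 applies to $e\Psi_k-\Gamma_k$. Integrating its conclusion over $z$ shows that $z(\Gamma_{n+2-|z|})$ and $\pm y_z$ differ by the coboundary of a cochain of finite order.

Modulo $\mathcal O^\bullet$, equations (3.1) say that $S=\sum_q\pm\sigma_q$, with the signs of the total complex, is a cocycle of $\mathcal B$ with values in ${\rm Hom}(\mathcal B,\Omega_+^\bullet)$. Cup product with $S$, followed by composition, is a map of complexes $S^*:C^*[\Omega_+^\bullet]\to C^*[\mathcal B]$. It preserves finite order because the $\sigma_q$ are local. Since $\int\sigma_0=1$, we have $S^*\int^*=1$, so $S^*$ inverts $\int^*$ in cohomology. Finally $e\sigma_q=0$, and therefore
$$S^*\eta_z=\pm\sum_i(-1)^{i+1}z\big(e\,\xi_{F_i}\sigma_{n-|z|}(\dots\hat F_i\dots;G)\big)=\pm z(\Gamma_{n+2-|z|}).$$
This is cohomologous to $\pm y_z$. $\Box$

**Proposition 3.1 (main result).** *In either setting, the cohomology $\mathcal H^*$ of the Lie algebra $\mathcal B$ is the free graded commutative algebra on the periods $\kappa_z$, of degrees $n+2-|z|$.*

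*Proof.* Consider the Weil algebra
$$W=\bigoplus_{p\ge0}W_p,\qquad W_p=C^*[S^p\mathcal B],$$
with $C^q[S^p\mathcal B]$ placed in degree $q+2p$. It is the graded commutative algebra of cochains of the cone of the identity map of $\mathcal B$. Its differential is the sum of the Chevalley–Eilenberg differential and the Koszul differential $\theta:C^{q+1}[S^{p-1}\mathcal B]\to C^q[S^p\mathcal B]$, which for $p=1$ is the map defined above. For fixed $p+q>0$, the Koszul differential is exact in each degree in $u$. So the cohomology of $W$ is $\mathbb C$, in degree zero.

Let $V$ be the graded vector space with basis $y_z$. As elements of $W$, these have degrees $n+3-|z|\ge3$. Applying Lemma 3.1 $p$ times gives
$$\mathcal H^*[\mathcal B^{\otimes p}]\cong V^{\otimes p}\otimes\mathcal H^*.$$
The cup product is graded commutative, so the symmetric group acts on the right side by permuting the factors $V$ with Koszul signs. Taking invariants, we find that multiplication
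$$S^p(V)\otimes W_0\to W_p\tag{3.2}$$
is a quasi-isomorphism for the Chevalley–Eilenberg differential. Here $S^p(V)$ is the graded symmetric power.

Let $E_0$ be the free graded commutative algebra on symbols $\kappa_z$, and put $E=\bigoplus_p S^p(V)\otimes E_0$ with the differential $\kappa_z\mapsto y_z$. Its cohomology is also $\mathbb C$. Sending each symbol to the cochain of the same name defines a map of differential algebras $E\to W$. The cone $\mathcal K$ of this map is therefore acyclic.

Filter $\mathcal K$ by $p$, with quotients $\mathcal K_p$. The filtration is finite in each degree. By (3.2), the cohomology of $\mathcal K_p$ is $S^p(V)$ tensored with that of $\mathcal K_0$.

Suppose $\mathcal K_0$ is not acyclic, and let $t$ be the lowest degree in which it has cohomology. Then no $\mathcal K_p$ with $p\geq1$ has cohomology below degree $t+3$, and neither does the subcomplex $\mathcal K_{\ge1}$. So $\mathcal K$ and $\mathcal K_0$ have the same cohomology in degree $t$, a contradiction. Thus $\mathcal K_0$ is acyclic, which means that $E_0\to\mathcal H^*$ is an isomorphism. $\Box$

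On $\mathbb R^n$ the only generator is $\kappa=\kappa_0$, the value of $\Psi_{n+2}$ at $x=0$, $u=0$. Hence
$$\mathcal H^*=\mathbb C[\kappa]\quad(n\text{ even}),\qquad \mathcal H^*=\mathbb C\oplus\mathbb C\kappa\quad(n\text{ odd}).$$
On the circle, $\mathcal H^*$ has one polynomial generator of degree 2 and one exterior generator of degree 3. This is the ring that Gelfand and Fuks found for vector fields [10].

**Proposition 3.2.** *(i) For any Hamiltonian operator, $\kappa_0$ is the coboundary of a cochain of finite order if and only if $H_0=0$.*

*(ii) If $H_0\ne0$, none of the forms $\Psi_2,\dots,\Psi_{n+2}$ of a local tower vanishes identically.*

*(iii) Let $\Sigma=\mathbb R^n$ and let $H$ have a free field. Every tower, local or not, is equivalent to*
$$(\sigma\{\cdot,\cdot\},\,0,\dots,0,\,\mu\kappa)$$
*for exactly one $\mu\in\mathbb C$. Every local tower has $\mu=1$.*

*Proof.* (i) If $H_0=0$, then $e\omega=0$, and Lemma 1.2 applied to $e\Psi_k$ exhibits $\kappa_0$ as such a coboundary. The converse is contained in Proposition 3.1(B).

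(ii) If $\Psi_k=0$, replace all later forms by zero. The result is a local tower with $\kappa_0=0$, contrary to (i).

(iii) The value of the last form of any tower at $x=0$, $u=0$ is a cocycle. By (1.2), its class is an invariant of equivalence.

Conversely, take two towers with the same class, and let $T_k$ be their difference. On $\mathbb R^n$ we have $\ker\int=d\Omega^{n-1}$, and in lower degrees $\Omega^\bullet$ is exact apart from the constants. So the proof of Lemma 1.2 works without locality until the last step. There it shows that $T_{n+2}+\delta\beta_{n+1}$ is a cocycle with constant values. Evaluation at $x=0$, $u=0$ shows that this cocycle is a coboundary. We remove it by adding a constant-valued cochain to $\beta_{n+1}$.

The displayed sequences are towers of class $\mu\kappa$. By Proposition 3.1(A), $\mathcal H^{n+2}=\mathbb C\kappa$ and $\kappa\neq0$. $\Box$

Thus the maximal length $n+2$ allowed in [2] is attained by every local tower with $H_0\ne0$. In case (iii), even nonlocal changes of the divergence terms can only concentrate the higher forms in the constant $\kappa$. They cannot remove it. The reduction in [4] does not see this class because it factors out the constants.

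For operators without a free field, such as the second Hamiltonian structure of the KdV equation, we have computed the cohomology only for cochains of finite order. We do not know it for arbitrary cochains.

## 4. Scalar example.

Let $n=m=1$ and $H=\partial$, so that $\omega=(X'Y-XY')/2$, as in [1, §1]. Setting (A) applies. Take
$$F=\int\varphi u,\qquad G=\int\psi u,\qquad K=\int\chi u^2/2,\qquad\varphi,\psi,\chi\in R.$$
In $\mathcal B$ we have $\{F,G\}=0$, $\{G,K\}=\int\chi\psi'u$ and $\{K,F\}=-\int\chi\varphi'u$. Hence
$$\omega(\{F,G\},K)+({\rm cyclic})=\tfrac12\big((\chi\psi')'\varphi-(\chi\varphi')'\psi\big),$$
and
$$\Psi_3(F,G,K)=\tfrac12\chi(\varphi\psi'-\varphi'\psi).$$

On the line, put $\varphi=\chi=1$ and $\psi=x$. The three functionals span a Heisenberg algebra, so $F\wedge G\wedge K$ is a cycle. The value of $\kappa$ on it is $1/2$, which confirms directly that $\kappa\ne0$. Proposition 3.1 adds that every cocycle of positive degree is cohomologous to a multiple of Dickey's form evaluated at a point.

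On the circle there is one more generator, whose value on linear functionals is $\kappa_{\mathbb T}(F,G)=\oint\varphi'\psi\,dx$.

## 5. Matrix example.

Let $n=1$, let $U$ be a square matrix of fields, and let $H(X)=X'+[U,X]$, with the trace pairing, as in [1, §2]. The identity matrix is a free field, since $H(\varphi\cdot1)=\varphi'\cdot1$. So setting (A) applies, and the cohomology is the same as in the scalar example.

Let $F,G,K$ be the integrals of ${\rm tr}\,XU$, ${\rm tr}\,YU$, ${\rm tr}\,ZU$, where $X,Y,Z$ have entries in $R$. Then
$$\omega(F,G)=\tfrac12{\rm tr}(X'Y-XY')+{\rm tr}\,U[X,Y].$$
Put $\tau={\rm tr}\,[X,Y]Z$. The cyclic sums of ${\rm tr}\,[X,Y]'Z$ and of ${\rm tr}\,[X,Y]Z'$ are $2\tau'$ and $\tau'$. The terms containing $U$ cancel by the Jacobi identity for matrices. Therefore
$$\Psi_3(F,G,K)=\tfrac12{\rm tr}\,[X,Y]Z .$$
On constant matrices, $\kappa$ is thus the Cartan 3-cocycle, up to the factor $1/2$.

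The expression for $\Psi$ in [1, Proposition 2.2] gives zero on these functionals. The discrepancy comes from [1, Lemma 2.1]. The left-hand side of that lemma is the cyclic sum of ${\rm tr}\,H(X)[Y,Z]$ minus the Jacobi expression just computed. It equals $\tau'-\tau'/2=\tau'/2$, not zero. The higher Jacobi identity holds for the corrected form by Proposition 1.1.

## References.

[1] Dickey, L.A., Poisson brackets with divergence terms in field theories: two examples, solv-int/9703001, 1997.

[2] Barnich, G., Fulp, R., Lada, T., Stasheff, J., The sh Lie structure of Poisson brackets in field theory, hep-th/9702176, 1997.

[3] Markl, M., Shnider, S., Differential operator endomorphisms of an Euler–Lagrange complex, math/9808105, 1998.

[4] Barnich, G., Brackets in the jet-bundle approach to field theory, hep-th/9709164, 1997.

[5] Schiavina, M., Schnitzer, J., Homotopies for Lagrangian field theory, arXiv:2508.00133, 2025.

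[6] Sati, H., Schreiber, U., Lie $n$-algebras of BPS charges, arXiv:1507.08692, 2015.

[7] Fiorenza, D., Rogers, C.L., Schreiber, U., $L_\infty$-algebras of local observables from higher prequantum bundles, arXiv:1304.6292, 2013.

[8] Soloviev, V.O., Boundary values as Hamiltonian variables. I. New Poisson brackets, hep-th/9305133, 1993.

[9] Bering, K., Putting an edge to the Poisson bracket, hep-th/9806249, 1998.

[10] Gelfand, I.M., Fuks, D.B., The cohomologies of the Lie algebra of the vector fields in a circle, Funct. Anal. Appl. 2, 342–343, 1968.

[11] Guillemin, V., Shnider, S., Some stable results on the cohomology of the classical infinite-dimensional Lie algebras, Trans. Amer. Math. Soc. 179, 275–280, 1973.

[12] Fuks, D.B., *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, 1986.

[13] Bakalov, B., Kac, V.G., Voronov, A.A., Cohomology of conformal algebras, Commun. Math. Phys. 200, 561–598, 1999.
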